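\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\HK}{\mathcal{H}_K}
\newcommand{\HA}{\mathcal{H}_A}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Hs}{H^{str}}
\newcommand{\ZTV}{Z_{TV}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

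\begin{document}

\title[Kitaev's model and Turaev--Viro theory]{A short proof of the
equivalence of Kitaev's model and Turaev--Viro theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balsam and Kirillov which identifies
the protected space of Kitaev's model for a semisimple Hopf algebra, with any
number of excitations, with the Turaev--Viro and string-net spaces of a surface
with boundary. Both isomorphisms come from one map, which evaluates a colored
graph against a Haar integral on each edge of the lattice. The argument needs
neither the Clebsch--Gordan form of the comultiplication nor the general
comparison of Turaev--Viro theory with string-nets.
\end{abstract}

\maketitle

\section*{Introduction}

Kitaev \cite{Kit} associated to a finite group and a surface with a cell
decomposition a Hamiltonian whose ground space is a topological invariant and
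whose excitations are anyons. The construction was carried over to Hopf
algebras in \cite{BMCA}. Two other constructions start from a spherical fusion
category. One is the Turaev--Viro state sum \cite{TV,BW96}, extended to
surfaces with boundary in \cite{KB}. The other is the string-net space of Levin
and Wen \cite{LW}. Kirillov \cite{Kir} proved that these two agree.

Kitaev's model was compared with string-nets in \cite{BA,KMR} for groups and in
\cite{BCKA} for Hopf $C^*$-algebras. Balsam and Kirillov
\cite[Theorems 4.1 and 6.1]{BK} then showed that, for every semisimple Hopf
algebra $R$, the protected space with prescribed excitations is the
Turaev--Viro space, and also the string-net space, of $\Rep R$ on a surface
with boundary. Related later work treats weak Hopf algebras \cite{Cha} and
algebras of observables \cite{Meu}.

The proof in \cite{BK} has two parts. The first expands the comultiplication
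and the plaquette operators in dual bases of intertwiners and reassembles the
resulting diagram into a loop, once for ordinary plaquettes and once for
excited ones. The second imports three results from \cite{Kir}: the string-net
space of the punctured surface is the Turaev--Viro state space, loops around
the punctures fill them in, and the cylinder acts by the product of these
loops.

The goal of this paper is to replace both parts by one formula. Let $h$ be the
Haar integral of $R$. For any representation $X$, irreducible or not, put
\[
  \tau_X\colon \End(X)\to R,\qquad \tau_X(T)=\tr_X\bigl(S(h')T\bigr)\,h''.
\]
Applying $\tau$ to the whole bundle of strands that runs along each edge, we get
a map $W$ from arbitrary colored graphs to Kitaev's space. The strands do not
have to be fused first, so the effect of adding a loop follows from
coassociativity. The map $W$ is isotopy invariant because $\tau$ is a trace, and
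Schur orthogonality turns the state sum of the cylinder into a value of $W$.
Besides the definitions, we use only the classical facts of
Section~\ref{s:hopf} and general position on a surface. In particular, the
comparison theorem of \cite{Kir} for $\Rep R$ is a consequence of the proof and
not an input. Sections~\ref{s:hopf}--\ref{s:models} fix the definitions, and the
whole argument is in Section~\ref{s:main}.

The ingredients have a history. For irreducible $X$, the map $\tau_X$ is the
Fourier transform of \cite{BA,BCKA}, up to the antipode and a scalar. The map
$W$ is a version of the Wilson networks of lattice gauge theory
\cite{Bae,BFK}. Trading a sum over dual bases for a Haar integral is the usual
passage between state sums and gauge theory \cite{Bou,BW95,Oec}. Puncturing the
plaquettes and filling the punctures by loops comes from \cite{LW,Kir}, and the
isomorphisms that we obtain are those of \cite{BK}. Our contribution is to
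apply $\tau$ to reducible bundles and to derive the full theorem, excitations
included, from this one device.

\section{Hopf algebras}\label{s:hopf}

\subsection{Basic definitions}
Let $R$ be a finite-dimensional semisimple Hopf algebra over $\CC$, with
antipode $S$ and counit $\epsilon$. Coproducts are written $x'\otimes x''$, and
iterated coproducts $x^{(1)}\otimes\dots\otimes x^{(m)}$. All modules are
finite-dimensional. The irreducible ones are $V_i$, $i\in I$, with dimensions
$d_i$ and characters $\chi_i$. We identify
\begin{equation}\label{e:wedderburn}
  R=\bigoplus_i\End(V_i)=\bigoplus_i V_i\otimes V_i^*.
\end{equation}
Then $x\mapsto zx$ is the action of $z\in R$ on $V_i$, and $x\mapsto xS(z)$ is
its action on $V_i^*$.

\subsection{Haar integral}
The following facts are classical \cite{Lar,LR1,LR2}.

\begin{theorem}\label{t:haar}\leavevmode
\begin{enumerate}
\item $S^2=\id$.
\item There is a unique $h\in R$ with $\epsilon(h)=1$ and
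  $zh=hz=\epsilon(z)h$ for all $z\in R$. It acts on every module as the
  projection onto invariants, and it satisfies $S(h)=h$ and
  $h'\otimes h''=h''\otimes h'$.
\item The functional $\bar h=\frac1{\dim R}\sum_i d_i\chi_i$ satisfies
  $\bar h(1)=1$ and $\bar h\al=\al\bar h=\al(1)\bar h$ for all $\al\in R^*$.
\end{enumerate}
\end{theorem}

\subsection{Graphical calculus}
Write $\<X_1,\dots,X_m\>$ for the space of invariants in
$X_1\otimes\dots\otimes X_m$. In a colored graph, each oriented edge carries a
module, which is dualized when the orientation is reversed. Each vertex carries
a vector in $\<X_1,\dots,X_m\>$, where the $X_j$ are the colors of the outgoing
edges in counterclockwise order. Thus parallel strands are tensored from right
to left, as seen when traveling along them.

Since $S^2=\id$, the category $\Rep R$ is spherical with the dualities of vector
spaces. So a colored graph in a disk or a sphere is evaluated by ordinary
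contraction of tensors.

For modules $X,V$, we let $\be$ run over a basis of $\Hom_R(X,V)$ and let
$\be^\vee\in\Hom_R(V,X)$ be the dual basis for the pairing
$(f,g)\mapsto\tr(fg)$.

\subsection{Drinfeld double}
The double $D(R)$ is generated by its Hopf subalgebras $R$ and
$\Rbar=(R^{op})^*$. We record the action of $\Rbar$ on a $D(R)$-module $Y$ as a
left $R$-coaction $y\mapsto y_{[-1]}\otimes y_{[0]}$, defined by
\[
  \al y=\al\bigl(S(y_{[-1]})\bigr)\,y_{[0]}.
\]
On a tensor product the coaction is
$y\otimes w\mapsto y_{[-1]}w_{[-1]}\otimes y_{[0]}\otimes w_{[0]}$. The
$R$-matrix makes $Y$ an object of the center of $\Rep R$, with half-braiding
\begin{equation}\label{e:braiding}
  U\otimes Y\to Y\otimes U,\qquad
  u\otimes y\mapsto y_{[0]}\otimes S(y_{[-1]})u.
\end{equation}
These are the conventions of \cite{BK}.

\section{Kitaev's model}\label{s:kitaev}

\subsection{Vertex and plaquette operators}
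Let $\Si$ be a closed oriented surface with a cell decomposition $\De$, and let
$\HK$ be the tensor product of copies of $R$, one for each edge. The entry $x_e$
of a tensor refers to an oriented edge $e$, and the reversed edge has the entry
$x_{\bar e}=S(x_e)$. In terms of \eqref{e:wedderburn}, the factor $V_i$ sits at
the tail of $e$ and the factor $V_i^*$ at its head.

A \emph{site} $s=(v,p)$ is a corner of a plaquette $p$ at a vertex $v$. Starting
from this corner, list the edges $e_1,\dots,e_r$ leaving $v$ counterclockwise,
and the edges $f_1,\dots,f_m$ of the boundary of $p$ clockwise, each oriented
with $p$ on its right (see Figure~\ref{f:loop}). For $z\in R$ and $\al\in\Rbar$
set
\begin{align*}
  A^z_s(x_{e_1}\otimes\dots\otimes x_{e_r})
    &=z^{(1)}x_{e_1}\otimes\dots\otimes z^{(r)}x_{e_r},\\
  B^\al_s(x_{f_1}\otimes\dots\otimes x_{f_m})
    &=\al\bigl(S(x'_{f_1}\cdots x'_{f_m})\bigr)\,
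      x''_{f_1}\otimes\dots\otimes x''_{f_m},
\end{align*}
leaving the other entries alone. If an edge is listed with both orientations,
the rule is applied to it twice, and the order does not matter by
(co)associativity. The projectors $A_v=A_s^h$ and $B_p=B_s^{\bar h}$ depend only
on $v$ and on $p$, respectively.

\subsection{The protected space}
Fix sites $s_a=(v_a,p_a)$, $a=1,\dots,n$, with $n\ge0$, such that $v_a$ is not
incident to $p_b$ for $a\neq b$. We call the $v_a$ and $p_a$ \emph{marked}. Let
$\LL\subset\HK$ be the subspace fixed by $A_v$ and $B_p$ for all unmarked $v$
and $p$. The operators at the sites $s_a$ make $\LL$ a module over
$D(R)^{\otimes n}$ \cite{Kit,BMCA}.

For irreducible $D(R)$-modules $Y_1,\dots,Y_n$, put
$\YY=Y_1\otimes\dots\otimes Y_n$. The \emph{protected space} is the multiplicity
space of $Y_1^*\boxtimes\dots\boxtimes Y_n^*$ in $\LL$, that is,
\[
  \M=\M(\Si,\De,\YY)=(\YY\otimes\LL)^{D(R)^{\otimes n}}.
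\]
This formula makes sense for arbitrary $D(R)$-modules $Y_a$, and we allow them.
For $n=0$ it gives the ground space.

From now on all operators act on $\YY\otimes\HK$. At a marked site they act by
the tensor product action, in which $Y_a$ is an additional first factor. Choose
a base corner for each plaquette, taking $s_a$ for $p_a$. The plaquette
operators are then $B_p^\al\xi=\al(S(\xi_{[-1]}))\,\xi_{[0]}$, where for a
decomposable tensor $\xi$
\begin{equation}\label{e:coaction}
  \xi_{[-1]}\otimes\xi_{[0]}
  =y_{[-1]}x'_{f_1}\cdots x'_{f_m}\otimes
   \bigl(y_{[0]}\otimes x''_{f_1}\otimes\dots\otimes x''_{f_m}\bigr).
\end{equation}
Here $y$ is the entry of $\xi$ in $Y_a$ if $p=p_a$, and it is omitted if $p$ is
unmarked. A vector is invariant under $R$, or under $\Rbar$, exactly when it is
fixed by $h$, or by $\bar h$. Hence
\begin{equation}\label{e:M}
  \M=\{\xi\in\HA\mid B_p\xi=\xi\text{ for all }p\},
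\end{equation}
where $\HA\subset\YY\otimes\HK$ is the subspace fixed by all the $A_v$.

Grouping the factors of \eqref{e:wedderburn} by vertices gives
\begin{equation}\label{e:HA}
  \HA=\bigoplus_l\bigotimes_v\<Y_v,l(e_1),\dots,l(e_r)\>.
\end{equation}
The sum is over colorings $l$ of the edges by irreducible modules, with
$l(\bar e)=l(e)^*$. The factor $Y_v$ is $Y_a$ for $v=v_a$ and is trivial
otherwise. Let $\dd$ be the operator which multiplies the summand $l$ by the
positive integer $\dd_l=\prod_e\dim l(e)$, the product being over unoriented
edges.

\section{String-net and Turaev--Viro models}\label{s:models}

Let $\De^*$ be the dual decomposition. It has a 2-cell $C_v$ for each vertex
$v$, an edge $e^*$ for each edge $e$, and a vertex at the center of each
plaquette $p$. We denote this center by $p$ as well, and the set of all centers
by $P$. Removing the open disks $C_{v_a}$ from $\Si$ gives a surface $\Si_0$
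with a marked point $p_a$ on each boundary circle. (If the disks touch, shrink
them slightly, keeping $p_a$ on the boundary.)

\subsection{String-net model}
By a \emph{net} we mean a colored graph in $\Si$ with a free end at each marked
point $p_a$. The edge ending there, called the \emph{leg}, is colored by $Y_a$,
points towards $p_a$, and arrives from the direction of $v_a$ through the corner
$s_a$. A \emph{local relation} is a linear combination of nets which agree
outside a disk containing no marked point, and whose evaluations in the disk
add up to zero. Let $\hat H$ be the span of all nets modulo local relations.
Isotopies are always fixed near the marked points, and they do not change the
class of a net.

Let $B_p^{str}$ be the operation of adding a small loop around $p$, colored by
$\frac1{\dim R}\sum_i d_iV_i$. If $p$ is marked, the loop crosses the leg by the
half-braiding. An object $Y_a$ of the center is the boundary condition cut out
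of its leg by this loop, so the string-net space is
\begin{equation}\label{e:Hstr}
  \Hs(\Si_0,\YY)=\{\eta\in\hat H\mid B^{str}_{p_a}\eta=\eta
  \text{ for all }a\}.
\end{equation}
We take this standard description as the definition; see \cite{Kir},
\cite[\S5.4]{BK} or \cite{SY}.

We also use the space $H^\circ$, defined like $\hat H$ except that the disks
avoid all of $P$ and the nets avoid the unmarked centers. There is an obvious
surjection $q\colon H^\circ\to\hat H$. A vector $\ph=\bigotimes\ph_v$ in a
summand of \eqref{e:HA} colors the 1-skeleton of $\De$, together with a leg from
each $v_a$ to $p_a$. This defines a linear map $N\colon\HA\to H^\circ$.

\subsection{Turaev--Viro model}
The Turaev--Viro state space of $\De^*$, with embedded disks $C_{v_a}$ labeled
by $Y_a$, is by definition the right side of \eqref{e:HA}. The space
$\ZTV(\Si_0,\YY)$ is the image of the operator $Z\colon\HA\to\HA$ given by the
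state sum of the cylinder \cite{KB}. We write this sum out for the decomposition
$\De^*\times[0,1]$.

The 3-cells are the prisms $C_v\times[0,1]$, the interior 2-cells are the walls
$e^*\times[0,1]$, and the interior edges are the segments $p\times[0,1]$. An
interior edge is weighted by the dimension of its color, a boundary edge by the
square root of the dimension, and each of the $2|P|$ vertices by
$(\dim R)^{-1/2}$. Let $\ph=\bigotimes\ph_v$ lie in the summand $l$, and let
$\psi=\bigotimes\psi_v$ lie in the dual of the summand $l'$. Then
\begin{equation}\label{e:statesum}
  \<\psi,Z\ph\>=\sqrt{\dd_l\dd_{l'}}\sum_{k\colon P\to I}w_k
     \sum_\be\prod_v\<\Pi_v\>,\qquad
  w_k=\prod_p\frac{d_{k(p)}}{\dim R}.
\end{equation}

Here $\<\Pi_v\>$ is the evaluation of the graph $\Pi_v$ dual to the boundary of
the prism. This graph has the vertex $\ph_v$ on the bottom, the vertex $\psi_v$
on the top, and one vertex on each wall. The vertex on $e^*\times[0,1]$ is
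joined to $\ph_v$ by a strand $l(e)$, to $\psi_v$ by a strand $l'(e)$, and to
the neighboring wall vertices by horizontal strands. The horizontal strand
passing $p\times[0,1]$ runs clockwise around $p$ and has color $V_{k(p)}$. For
$v=v_a$ there is also a strand $Y_a$ from $\ph_v$ to $\psi_v$, which follows
$p_a\times[0,1]$ and crosses the horizontal strand by the half-braiding.

Finally, the two sides of each wall carry dual basis vectors, and $\sum_\be$ is
the sum over all these bases. If $p$ and $\tilde p$ are the plaquettes to the
right and to the left of $e$, the wall vertex is
\begin{equation}\label{e:wall}
  \be\in\Hom_R\bigl(V_{k(p)}\otimes l(e)\otimes V_{k(\tilde p)}^*,\;
  l'(e)\bigr)
\end{equation}
in the prism at the tail of $e$, and $\be^\vee$ in the prism at its head.

\section{The main theorem}\label{s:main}

\subsection{Statement of the main theorem}

\begin{theorem}[Balsam--Kirillov]\label{t:main}
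Let $R$ be a finite-dimensional semisimple Hopf algebra over $\CC$, and let
$\Si$, $\De$, the sites $s_a$ and the $D(R)$-modules $Y_a$ be as in
Section~\ref{s:kitaev}. Then
\[
  \M(\Si,\De,\YY)\xrightarrow{\ \sqrt{\dd}\ }\ZTV(\Si_0,\YY)
  \xrightarrow{\ qN\sqrt{\dd}\ }\Hs(\Si_0,\YY)
\]
are canonical isomorphisms, functorial in $Y_1,\dots,Y_n$.
\end{theorem}

For $n=0$ this identifies the ground space with the Turaev--Viro space of the
closed surface $\Si$. We first establish the properties of $\tau$, then
construct the map $W$ and compute it on a loop.

\subsection{Lemma on the Haar integral}
For a module $X$ and $T\in\End(X)=X\otimes X^*$, recall that
$\tau_X(T)=\tr_X(S(h')T)\,h''\in R$.

\begin{lemma}\label{l:tau}
Let $x=\tau_X(T)$.
\begin{enumerate}
\item If $g\colon X\to\tilde X$ is an intertwiner and $F\colon\tilde X\to X$ is
  linear, then $\tau_{\tilde X}(gF)=\tau_X(Fg)$.
\item The transpose of $T$ satisfies $\tau_{X^*}(T^*)=S(x)$.
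\item For a module $U$ and $u\in U$, $u^*\in U^*$,
  \[
    \tau_{U\otimes X}\bigl((u\otimes u^*)\otimes T\bigr)
      =\<u^*,S(x')u\>\,x''.
  \]
\item The element $x$ acts on a module $V$ by $\sum_\be\be T\be^\vee$. In
  particular, $\tau_{V_i}(T)=T/d_i$ in the decomposition \eqref{e:wedderburn}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the cyclicity of the trace. In (2) the left side is
$\tr_X(h'T)\,h''$, and $S(h')\otimes S(h'')=h'\otimes h''$ by
Theorem~\ref{t:haar}. In (3) both sides are equal to
\[
  \tr_X\bigl(S(h^{(1)})T\bigr)\,\<u^*,S(h^{(2)})u\>\,h^{(3)}.
\]

Part (4) is Schur orthogonality. The projection $f\mapsto h'fS(h'')$ of
$\Hom_\CC(X,V)$ onto $\Hom_R(X,V)$ preserves $\tr(f\be^\vee)$, since
$S(h'')h'=1$. So $h'fS(h'')=\sum_\be\tr(f\be^\vee)\be$. Take
$f=u\otimes\lambda$ with $u\in V$, $\lambda\in X^*$, and apply both sides to
$w\in X$:
\[
  \<\lambda,S(h'')w\>\,h'u=\sum_\be\<\lambda,\be^\vee u\>\,\be w.
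\]
As $h'\otimes h''$ is symmetric, this is (4) for $T=w\otimes\lambda$.
\end{proof}

\subsection{From nets to Kitaev's space}
Call a net $\Ga$ \emph{generic} if, apart from its free ends, it meets the
1-skeleton of $\De^*$ only where a strand crosses an open edge transversally.
For an oriented edge $e$, let $X_e$ be the tensor product, from right to left,
of the colors of the strands crossing $e^*$, all oriented like $e$. Thus
$X_{\bar e}=X_e^*$. Cut $\Ga$ along the edges $e^*$ and evaluate it in each cell
$C_v$. This gives a tensor in
\[
  \YY\otimes\bigotimes_e\,(X_e\otimes X_e^*),
\]
with $X_e$ coming from the tail of $e$ and $X_e^*$ from its head. Apply
$\tau_{X_e}$ for every edge, and call the result
\[
  W(\Ga)\in\YY\otimes\HK.
\]
By Lemma~\ref{l:tau}(2), it does not depend on the orientations of the edges.

\begin{lemma}\label{l:W}
The map $W$ induces an isomorphism $H^\circ\to\HA$, with inverse $N\dd$.
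\end{lemma}

\begin{proof}
During an isotopy in general position which avoids $P$, a net stops being
generic only when a vertex or a fold of a strand passes across some $e^*$. This
moves an intertwiner from one side of $e^*$ to the other, which does not change
$W$ by Lemma~\ref{l:tau}(1). So $W$ is defined on isotopy classes. Any disk
avoiding $P$ can be isotoped into an open cell $C_v$, and a local relation there
is killed by the evaluation in $C_v$. Hence $W$ is defined on $H^\circ$.

Next, $N$ is surjective. Write the identity of each $X_e$ as a sum of
intertwiners that factor through irreducible modules. This local relation leaves
one irreducible strand crossing each $e^*$. Then replace the graph inside each
$C_v$ by a single vertex. The result is a sum of nets $N(\ph)$.

Finally, $WN=\dd^{-1}$ by Lemma~\ref{l:tau}(4). So $N$ is also injective, and
$W=(N\dd)^{-1}$.
\end{proof}

\subsection{Loops around a plaquette}
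The recipe for $W$ also applies to a graph with loose ends inside the cells
$C_v$. Each loose end contributes an uncontracted tensor factor.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,line width=0.8pt,scale=0.9]
\draw[->,gray] (0,-2)--(-2,0) node[pos=0.8,below left,black] {$f_1=e_1$};
\draw[->,gray] (-2,0)--(0,2) node[pos=0.2,above left,black] {$f_2$};
\draw[->,gray] (0,2)--(2,0);
\draw[->,gray] (2,0)--(0,-2) node[pos=0.2,below right,black] {$f_m$};
\foreach \t in {45,135,225,315} \draw[dashed,blue] (0,0)--(\t:2.1);
\draw[->,green!60!black] (0,-2)--(0,-0.08);
\node[left] at (0,-1.25) {$Y_a$};
\draw[->] (-76:0.8) arc (-76:-418:0.8);
\node at (0,1.1) {$\gamma$};
\fill (0,0) circle (1.6pt) node[right=3pt] {$p$};
\fill (0,-2) circle (1.6pt) node[below] {$v$};
\end{tikzpicture}
\caption{A plaquette with base corner $(v,p)$ and the arc $\gamma$. The edges of
$\De^*$ are dashed. The leg is present only if $p=p_a$.}\label{f:loop}
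\end{figure}

\begin{lemma}\label{l:loop}
Let $\Ga$ be generic, possibly with loose ends, and let $\xi=W(\Ga)$. Let
$\gamma$ be a small arc colored by $U$ which starts in the base corner of $p$,
crosses the leg if there is one, goes once clockwise around $p$, and ends in the
base corner, as in Figure~\ref{f:loop}. Then
\[
  W(\Ga\cup\gamma)=S(\xi_{[-1]})\big|_U\otimes\xi_{[0]},
\]
where the first factor maps the copy of $U$ at the start of $\gamma$ to the copy
at its end.
\end{lemma}

\begin{proof}
Follow the arc. By \eqref{e:braiding}, crossing the leg acts on $U$ by
$S(y_{[-1]})$ and replaces $y$ by $y_{[0]}$. The arc then crosses
$f_1^*,\dots,f_m^*$, each time as the rightmost strand, so that $X_f$ becomes
$U\otimes X_f$. By Lemma~\ref{l:tau}(3), this acts on $U$ by $S(x_f')$ and
replaces $x_f$ by $x_f''$. The total action on $U$ is
$S(x'_{f_m})\cdots S(x'_{f_1})S(y_{[-1]})$, which is $S(\xi_{[-1]})$ by
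\eqref{e:coaction}.
\end{proof}

\begin{corollary}\label{c:loop}\leavevmode
\begin{enumerate}
\item On $H^\circ$ we have $WB_p^{str}=B_pW$ for every $p$, marked or not.
\item If $\Ga'$ is obtained from $\Ga$ by pushing a strand across an unmarked
  center $p$, then $B_pW(\Ga')=B_pW(\Ga)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Closing up $\gamma$ takes the trace over $U$, so a loop colored by $V_i$ acts by
$B_p^{\chi_i}$. Summing with the weights $d_i/\dim R$ gives (1).

For (2), orient the strand so that in $\Ga$ it has $p$ on its left, and let $U$
be its color. After isotopies avoiding $P$, the strand passes through the base
corner of $p$, and $\Ga'$ is obtained by cutting it there and inserting
$\gamma$. Write the value of $W$ on the cut net as $\sum_tF_t\otimes\xi_t$ with
$F_t\in\End(U)$, and put $\al_t(z)=\tr_U(F_tz)$. By Lemma~\ref{l:loop},
\[
  W(\Ga)=\sum_t\al_t(1)\,\xi_t,\qquad W(\Ga')=\sum_tB_p^{\al_t}\xi_t.
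\]
Now $B_pB_p^{\al}=\al(1)B_p$ by Theorem~\ref{t:haar}(3).
\end{proof}

\subsection{Proof of the main theorem}
By Lemma~\ref{l:W} and Corollary~\ref{c:loop}(1), the idempotents $B_p$ preserve
$\HA$ and commute on it. By \eqref{e:M}, their product $B\colon\HA\to\HA$ is a
projector onto $\M$.

\begin{lemma}\label{l:TV}
$Z=\dd^{1/2}B\,\dd^{-1/2}$.
\end{lemma}

\begin{proof}
Use the notation of \eqref{e:statesum}. Let $\Ga_k$ be the net $N(\ph)$ with a
small clockwise loop $V_{k(p)}$ added around every $p$. Remove from $\Pi_v$ the
top vertex, the wall vertices and the strands $l'(e)$. What remains, seen from
above, is exactly $\Ga_k\cap C_v$, and the source of $\be$ in \eqref{e:wall} is
the module $X_e$ of $\Ga_k$. Restoring the wall vertices applies
$T\mapsto\be T\be^\vee$ on every edge, and restoring the top vertices pairs the
result with $\psi$. So Lemma~\ref{l:tau}(4) gives
\[
  \sum_\be\prod_v\<\Pi_v\>=\<\psi,W(\Ga_k)\>.
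\]
By Corollary~\ref{c:loop}(1) and Lemma~\ref{l:W},
$\sum_kw_kW(\Ga_k)=BWN\ph=B\ph/\dd_l$. Therefore
$\<\psi,Z\ph\>=\sqrt{\dd_{l'}/\dd_l}\,\<\psi,B\ph\>$.
\end{proof}

\begin{lemma}\label{l:str}
The surjection $\pi=qN\dd=qW^{-1}\colon\HA\to\hat H$ restricts to an isomorphism
$\M\to\Hs(\Si_0,\YY)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:loop}(1), $\pi B_{p_a}=B_{p_a}^{str}\pi$. For unmarked $p$
we have $\pi B_p=\pi$, because a loop bounding a disk evaluates to
$\sum_id_i^2/\dim R=1$. Since $\pi$ is onto, the $B^{str}_{p_a}$ are commuting
idempotents on $\hat H$, and $\pi(\M)=\pi B(\HA)$ is the image of their product.
This image is the space \eqref{e:Hstr}.

To prove injectivity, consider $\Psi(\Ga)=BW(\Ga)$. An isotopy in general
position consists of isotopies avoiding $P$ and of pushes of a strand across an
unmarked center. So $\Psi$ is invariant under all isotopies, by Lemma~\ref{l:W}
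and Corollary~\ref{c:loop}(2). It therefore kills every local relation, since
the disk can be isotoped into an open cell $C_v$. Thus $\Psi$ is defined on
$\hat H$, and $\Psi\pi=B$ is the identity on $\M$.
\end{proof}

By Lemma~\ref{l:TV}, $\sqrt{\dd}$ maps $\M$, the image of $B$, isomorphically
onto $\ZTV(\Si_0,\YY)$, the image of $Z$. The composite of the two maps in
Theorem~\ref{t:main} is $\pi$, so the second map is an isomorphism by
Lemma~\ref{l:str}. The maps $\sqrt{\dd}$, $N$ and $q$ involve no choices, and
they commute with $D(R)$-linear maps $Y_a\to\tilde Y_a$. This proves
Theorem~\ref{t:main}.\qed

\begin{remark}
The space $\Hs(\Si_0,\YY)$ depends only on $\Si$, the marked points with their
directions, and $\YY$. So the proof also shows that $\M$ and the image of $Z$
are independent of $\De$. In particular, formula \eqref{e:statesum} may be used
even when the closed cells $C_{v_a}$ touch: the image of $Z$ is identified,
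through $\Hs(\Si_0,\YY)$, with the Turaev--Viro space computed from any cell
decomposition of $\Si_0$ having the $p_a$ as vertices.
\end{remark}

\begin{thebibliography}{BMCA13}

\bibitem[Bae96]{Bae} J.~C. Baez, \emph{Spin networks in gauge theory},
Adv. Math. \textbf{117} (1996), 253--272.

\bibitem[BK12]{BK} B.~Balsam and A.~Kirillov, Jr., \emph{Kitaev's lattice model
and Turaev--Viro TQFTs}, arXiv:1206.2308.

\bibitem[BW95]{BW95} J.~W. Barrett and B.~W. Westbury, \emph{The equality of
3-manifold invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995),
503--510.

\bibitem[BW96]{BW96} J.~W. Barrett and B.~W. Westbury, \emph{Invariants of
piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. \textbf{348} (1996),
3997--4022.

\bibitem[Bou92]{Bou} D.~V. Boulatov, \emph{$q$-deformed lattice gauge theory and
3-manifold invariants}, arXiv:hep-th/9210032.

\bibitem[BA09]{BA} O.~Buerschaper and M.~Aguado, \emph{Mapping Kitaev's quantum
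double lattice models to Levin and Wen's string-net models}, arXiv:0907.2670.

\bibitem[BCKA10]{BCKA} O.~Buerschaper, M.~Christandl, L.~Kong and M.~Aguado,
\emph{Electric-magnetic duality of lattice systems with topological order},
arXiv:1006.5823.

\bibitem[BMCA13]{BMCA} O.~Buerschaper, J.~M. Mombelli, M.~Christandl and
M.~Aguado, \emph{A hierarchy of topological tensor network states},
J. Math. Phys. \textbf{54} (2013), 012201.

\bibitem[BFK98]{BFK} D.~Bullock, C.~Frohman and J.~Kania-Bartoszy\'nska,
\emph{Topological interpretations of lattice gauge field theory},
Comm. Math. Phys. \textbf{198} (1998), 47--81.

\bibitem[Cha13]{Cha} L.~Chang, \emph{Kitaev models based on unitary quantum
groupoids}, arXiv:1309.4181.

\bibitem[KMR10]{KMR} Z.~K\'ad\'ar, A.~Marzuoli and M.~Rasetti, \emph{Microscopic
description of 2D topological phases, duality, and 3D state sums},
Adv. Math. Phys. (2010), Article ID 671039.

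\bibitem[Kir11]{Kir} A.~Kirillov, Jr., \emph{String-net model of Turaev--Viro
invariants}, arXiv:1106.6033.

\bibitem[KB10]{KB} A.~Kirillov, Jr. and B.~Balsam, \emph{Turaev--Viro invariants
as an extended TQFT}, arXiv:1004.1533.

\bibitem[Kit03]{Kit} A.~Yu. Kitaev, \emph{Fault-tolerant quantum computation by
anyons}, Ann. Physics \textbf{303} (2003), 2--30.

\bibitem[Lar71]{Lar} R.~G. Larson, \emph{Characters of Hopf algebras},
J. Algebra \textbf{17} (1971), 352--368.

\bibitem[LR88a]{LR1} R.~G. Larson and D.~E. Radford, \emph{Finite dimensional
cosemisimple Hopf algebras in characteristic 0 are semisimple},
J. Algebra \textbf{117} (1988), 267--289.

\bibitem[LR88b]{LR2} R.~G. Larson and D.~E. Radford, \emph{Semisimple
cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LW05]{LW} M.~A. Levin and X.-G. Wen, \emph{String-net condensation: a
physical mechanism for topological phases}, Phys. Rev. B \textbf{71} (2005),
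045110.

\bibitem[Meu16]{Meu} C.~Meusburger, \emph{Kitaev lattice models as a Hopf algebra
gauge theory}, arXiv:1607.01144.

\bibitem[Oec01]{Oec} R.~Oeckl, \emph{Generalized lattice gauge theory, spin foams
and state sum invariants}, arXiv:hep-th/0110259.

\bibitem[SY19]{SY} C.~Schweigert and Y.~Yang, \emph{CFT correlators for Cardy
bulk fields via string-net models}, arXiv:1911.10147.

\bibitem[TV92]{TV} V.~G. Turaev and O.~Ya. Viro, \emph{State sum invariants of
3-manifolds and quantum $6j$-symbols}, Topology \textbf{31} (1992), 865--902.

\end{thebibliography}

\end{document}
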